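\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\cal G}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\QED}{\hfill $\Box$}

\begin{document}
\begin{center}
{\LARGE{\bf A Short Proof of the Reduction Theorem\\[2mm]
for Toroidal Lie-algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph*{Introduction}

Fix a finite dimensional complex simple Lie algebra $\G$ and an integer
$n\geq 2$, and write $A_n=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. The toroidal Lie
algebra $\tau$ consists of the universal central extension
$\G\otimes A_n\oplus Z$ together with the span $D$ of the degree derivations
$d_1,\dots,d_n$. An element of $Z$ of non-zero degree moves weight spaces, so
it cannot act on a weight module as a non-zero scalar. Eswara Rao [E3] showed
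that irreducible modules can nevertheless be recovered from modules on which
$Z$ acts by scalars. Our purpose is to give a short, self-contained proof of
his theorem.

Here is the statement, with the plan of the paper. Let $V$ be an irreducible
$\tau$-module with finite dimensional weight spaces on which $Z$ acts
non-trivially. Integrability is not assumed. Put
$J=\G_{\rm aff}\otimes A_{n-1}$.
\begin{enumerate}
\item[(1)] {\it The degrees in which $Z$ acts non-trivially generate a group
of rank $n-1$. After a twist by an automorphism of $\tau$, the action on $V$
factors through $J\oplus D$} (Theorem (1.4) and paragraph (1.7)).
\item[(2)] {\it As a $J\oplus\C d_n$-module, $V$ has an irreducible quotient
$V_1$ with finite dimensional weight spaces. On every such quotient $Z$ acts
by scalars} (Theorem (2.2) and Lemma (3.1)).
\item[(3)] {\it For every such $V_1$, the loop module $V_1\otimes A_{n-1}$ is
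a finite direct sum of irreducible $J\oplus D$-modules. One of them is
isomorphic to $V$, and all are grade shifts of $V$} (Theorem (3.3)).
\end{enumerate}
The two non-existence results of [E3] come out along the way as
Corollary (1.6).

The difficulty lies in (1). If the rank is too small, we find Heisenberg
operators $x_p$ indexed by points of a plane. Of two opposite points, at least
one gives an operator which does not kill a certain fixed vector $v$. On the
boundary of each large square we then find two such points $p,q$ which are
nearly opposite. The vectors $x_px_qv$ are linearly independent and lie in
only four weight spaces, which is absurd. For (2) we set $n-1$ central
operators equal to $1$ simultaneously. For (3) we write down one map
$V\to V_1\otimes A_{n-1}$ and observe that the translates of its image span.
Beyond the definitions, only linear algebra and Zorn's lemma are used.

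We should say what is owed to earlier work. The only earlier proof of (1) in
this generality that we know is the one in [E3]. It rests on Theorem (4.5) of
[E2], an integrality lemma of Futorny [F], and a case analysis around an
extremal eigenvalue, and it treats central elements of zero and non-zero
degree separately. Parts (2) and (3) are obtained there by removing one
derivation at a time, by a descent argument, and by adapting several proofs
from [E1]. None of these steps is needed below. From [E2] and [E3] we keep the
central operators, the submodule $(z-1)V$, and the idea of looking for
independent quadratic monomials in a two-variable Heisenberg algebra. For
integrable modules such monomials can be applied to a highest weight vector;
see [CB]. Separating monomials by the joint eigenvalues of all the products
$x_{-p}x_p$ is a known device in one variable; see [BBFK, Theorem 4.5]. Our
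contribution is to combine it with the argument on the square, which is the
familiar reason why $\Z^2$ has one end, and with a choice of the $x_p$ that
handles central elements of every degree at once. The map in Section 3 is
standard in the theory of graded simple modules; see [BL, Theorem 1.4] and
[EK], and [ABFP] for algebras.

\section*{Section 1}

\paragraph*{(1.1)} Let $(\,,)$ be a non-degenerate invariant symmetric form on
$\G$. For $r\in\Z^n$ and $X\in\G$ write $t^r=t_1^{r_1}\cdots t_n^{r_n}$ and
$X(r)=X\otimes t^r$. The space $Z$ has generators $t^mK_i$ of degree $m$,
where $m\in\Z^n$ and $1\le i\le n$. With the notation
$$K(u,m)=\sum_i u_i\,t^mK_i\qquad(u,m\in\Z^n),$$
its defining relations are $K(m,m)=0$. Note that $K(u,m)$ is additive in $u$.
In $\tau=\G\otimes A_n\oplus Z\oplus D$ we have
$$[X(r),Y(s)]=[X,Y](r+s)+(X,Y)K(r,r+s),$$
the space $Z$ commutes with $\G\otimes A_n\oplus Z$, the $d_i$ commute, and
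$[d_i,y]=m_iy$ when $y$ has degree $m$.

Fix a Cartan subalgebra $\h$ of $\G$. Weights are taken with respect to
$\h\oplus\sum\C K_i\oplus D$. Let $\delta_r$ be the weight which vanishes on
$\h$ and the $K_i$ and has $\delta_r(d_i)=r_i$.

\paragraph*{(1.2)} Write $d_a=\sum a_id_i$ for $a\in\C^n$. A matrix
$B\in GL(n,\Z)$ gives the automorphism
$$X(r)\mapsto X(Br),\qquad K(u,m)\mapsto K(Bu,Bm),\qquad
d_a\mapsto d_{(B^T)^{-1}a}$$
of $\tau$. To twist a module by $B$ is to let $By$ act as $y$ did before.

\paragraph*{(1.3)} Let $V$ be an irreducible $\tau$-module and let $z\in Z$
have degree $m$. The kernel and the image of $z$ on $V$ are submodules, since
$d_iz=z(d_i+m_i)$. So $V$ has the property
$$\mbox{\it each homogeneous element of $Z$ acts as zero or bijectively.}
\leqno(*)$$
For any module with this property, a {\it central operator} will mean an
element of the group generated by these bijections. Central operators are
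invertible and homogeneous. They commute with each other and with everything
that commutes with $Z$. Their degrees form a subgroup $\Gamma$ of $\Z^n$,
namely the one generated by the degrees in which $Z$ acts non-trivially.

\paragraph*{(1.4) Theorem} {\it Let $V$ be an irreducible $\tau$-module with
finite dimensional weight spaces such that $ZV\neq0$. Then $\Gamma$ has rank
$n-1$, and $K(\gamma,m)$ acts as zero for all $\gamma\in\Gamma$ and
$m\in\Z^n$.}

\medskip
The theorem depends only on a Heisenberg subalgebra. Choose $h\in\h$ with
$(h,h)=1$, and let $H$ be the span of $Z$ and all the $h(r)$. This is a
$\Z^n$-graded Lie algebra with
$$[h(r),h(s)]=K(r,r+s).$$

\paragraph*{(1.5) Proposition} {\it Let $M=\bigoplus_{r\in\Z^n}M_r$ be a
graded $H$-module with $M_0\ne0$ and all $M_r$ finite dimensional. Assume that
$(*)$ holds and that $ZM\neq0$. Then
\begin{enumerate}
\item[(1)] $K(\gamma,m)$ acts as zero for all $\gamma\in\Gamma$ and
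$m\in\Z^n$;
\item[(2)] $\Gamma$ has rank $n-1$.
\end{enumerate}}

\paragraph*{Proof} We regard elements of $H$ as operators on $M$.

(1) Suppose $z=K(\gamma,m)\neq0$, and let $y$ be a central operator of degree
$\gamma$. The operators $y^{-1}h(\gamma)$ and $yz^{-1}h(m-\gamma)$ have degree
zero, and their commutator is the identity. Taking the trace on $M_0$ gives
$\dim M_0=0$, a contradiction.

(2) Fix $u,m$ with $K(u,m)\neq0$. Then $m\in\Gamma$. By (1), no non-zero
multiple of $u$ lies in $\Gamma$, so the rank is at most $n-1$. Suppose that
it is at most $n-2$. Choose $b\in\Z^n$ so that $u,b$ are $\Z$-linearly
independent modulo $\Gamma$. We may assume that
$$K(iu+jb,m)\neq0\quad\mbox{for all $i,j\in\Z$ with $i\neq0$.}\leqno{\rm(a)}$$
Indeed, if this fails for some pair $(i,j)$, then $j\ne0$, and we replace $b$
by $iu+jb$. Independence is preserved, and now $K(b,m)=0$, which implies (a).

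\medskip\noindent
{\bf Step 1. The operators.} Let $P=\{(i,j)\in\Z^2\mid i\mbox{ odd}\}$. For
$p=(i,j)\in P$ put
$$r(p)=iu+jb+\frac{1-i}{2}\,m\in\Z^n,\qquad x_p=h(r(p)).$$
The sum $r(p)+r(q)$ depends only on $p+q$. It equals $m$ if $q=-p$, and it
lies outside $\Gamma$ otherwise. Hence $x_p$ and $x_q$ commute unless $q=-p$.
By (a) and the relation $K(m,m)=0$, the remaining commutator
$$c_p=[x_{-p},x_p]=-K(iu+jb,m)$$
is a central operator of degree $m$. Put $N_p=c_p^{-1}x_{-p}x_p$. Since
$c_{-p}=-c_p$, we have
$$N_p+N_{-p}=1,\qquad [N_p,x_q]=(\delta_{p,q}-\delta_{-p,q})\,x_q.
\leqno{\rm(b)}$$
The $N_p$ have degree zero, and by (b) they commute. So they have a common
eigenvector $v\neq0$ in $M_0$, say $N_pv=\nu_pv$. As $\nu_p+\nu_{-p}=1$, we
can choose a subset $P^+$ of $P$ which contains exactly one point of each pair
$\{p,-p\}$ and satisfies $\nu_p\ne0$ for all $p\in P^+$.

\medskip\noindent
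{\bf Step 2. The squares.} For odd $R\geq3$ let
$$S_R=\{(i,j)\in P\mid \max(|i|,|j|)=R\}.$$
The points of $S_R$ form a cycle in which neighbours differ by $\pm(2,0)$ or
$\pm(0,1)$. Since $S_R=-S_R$, this cycle meets both $P^+$ and its complement.
So some point $p\in P^+$ of the cycle has a neighbour outside $P^+$. Call that
neighbour $-q$. Then
$$p,q\in S_R\cap P^+,\qquad p+q\in\{\pm(2,0),\pm(0,1)\}.\leqno{\rm(c)}$$
In particular $q\neq-p$, and also $q\neq p$ because $R\geq3$.

\medskip\noindent
{\bf Step 3. The contradiction.} With this pair $p,q$, put $w_R=x_px_qv$. This
vector is non-zero, since
$$x_{-p}x_{-q}w_R=\nu_p\nu_q\,c_pc_qv\neq0.$$
By (b), $w_R$ is an eigenvector of every $N_{p'}$, and the eigenvalue differs
from $\nu_{p'}$ exactly when $p'\in\{\pm p,\pm q\}\subseteq S_R$. The sets
$S_R$ are disjoint. So the vectors $w_3,w_5,w_7,\dots$ have distinct joint
eigenvalues and are linearly independent. But $w_R$ has degree $r(p)+r(q)$,
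which by (c) takes at most four values as $R$ varies. Hence some $M_r$ is
infinite dimensional, a contradiction. \QED

\medskip
Let $\overline\tau$ be obtained from $\tau$ by setting $t^mK_i=0$ for all $i$
and all $m\neq0$. The following contains Proposition (1.10) and
Corollary (1.11) of [E3].

\paragraph*{(1.6) Corollary} {\it Every $K_i$ acts as zero on a weight module
$V$ for $\overline\tau$ with finite dimensional weight spaces. The same holds
if $\G$ is replaced by a non-zero finite dimensional abelian Lie algebra $\h$
with a non-degenerate symmetric form.}

\paragraph*{Proof} Let $\lambda$ be any weight of $V$. On the $H$-module
$M=\bigoplus_rV_{\lambda+\delta_r}$ each $K_i$ acts by the scalar
$\lambda(K_i)$. So $(*)$ holds and $\Gamma=0$. Since $n\geq2$,
Proposition (1.5) forces $ZM=0$. \QED

\paragraph*{Proof of Theorem (1.4)} Take a weight $\lambda$ of $V$ and put
$M=\bigoplus_rV_{\lambda+\delta_r}$. An element of $Z$ of degree $m$ which is
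bijective on $V$ maps each $V_\mu$ bijectively onto $V_{\mu+\delta_m}$, so it
is bijective on $M$. By (1.3), $M$ therefore satisfies $(*)$ and $ZM\neq0$,
and it has the same group $\Gamma$ as $V$. Apply Proposition (1.5). \QED

\paragraph*{(1.7)} Let $V$ be as in Theorem (1.4). The subgroup
$\Z^n\cap\Q\Gamma$ has rank $n-1$ and torsion-free quotient, so some
$B\in GL(n,\Z)$ carries it onto $\Z^{n-1}=\Z^{n-1}\times\{0\}$. After twisting
$V$ by $B$, the group $\Gamma$ has finite index in $\Z^{n-1}$. For $i<n$ it
then contains a positive multiple $ke_i$ of the $i$th standard basis vector.
By the theorem, $t^mK_i=k^{-1}K(ke_i,m)$ acts as zero for every $m$.

Thus $V$ is killed by the ideal $I$ spanned by all $t^mK_i$ with $i<n$. Modulo
$I$ the relations of $Z$ read $m_nt^mK_n=0$, and
$$K(r,r+s)\equiv r_n\,\delta_{r_n+s_n,0}\,t^{r+s}K_n.$$
This is the cocycle of the affine algebra
$\G_{\rm aff}=\G\otimes\C[t_n^{\pm1}]\oplus\C K_n$, extended
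$A_{n-1}$-bilinearly. Hence $\tau/I\cong J\oplus D$, where
$J=\G_{\rm aff}\otimes A_{n-1}$, and $V$ is a $J\oplus D$-module.

\section*{Section 2}

\paragraph*{(2.1)} From now on $V$ is as in (1.7), and degrees lie in
$\Z^{n-1}$. Put $L=J\oplus\C d_n$. Weights of $L$-modules are taken with
respect to $\h'=\h\oplus\C K_n\oplus\C d_n$. Central operators commute with
$L$, because $\Gamma\subseteq\Z^{n-1}$.

Fix a weight $\lambda$ of $V$, put $\alpha_i=\lambda(d_i)$, and define
$$V^r=\{v\in V\mid d_iv=(\alpha_i+r_i)v\ \mbox{ for } i<n\}
\qquad(r\in\Z^{n-1}).$$
By irreducibility $V=\bigoplus_rV^r$. The $\h'$-weight spaces of each $V^r$
are weight spaces of $V$ in the sense of (1.1), so they are finite
dimensional.

Let $z_1,\dots,z_{n-1}$ be any central operators of degrees
$k_1e_1,\dots,k_{n-1}e_{n-1}$ with all $k_i>0$. They exist by (1.7).

\paragraph*{(2.2) Theorem} {\it There is an $L$-submodule $W$ of $V$,
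containing every $(z_i-1)V$, such that $V/W$ is irreducible and has finite
dimensional weight spaces.}

\paragraph*{Proof} Let $E$ be the sum of the finitely many $V^r$ with
$0\le r_i<k_i$ for all $i$. Since $z_i$ maps $V^r$ bijectively onto
$V^{r+k_ie_i}$, we have
$$V=\bigoplus_{a\in\Z^{n-1}}z_1^{a_1}\cdots z_{n-1}^{a_{n-1}}E
\cong\C[z_1^{\pm1},\dots,z_{n-1}^{\pm1}]\otimes E.$$
So the $L$-submodule $W_0=\sum_i(z_i-1)V$ satisfies $V/W_0\cong E$ as
$\h'$-modules. Thus $V/W_0$ is non-zero and has finite dimensional weight
spaces.

Take $0\neq v\in V_\lambda$. The $L$-submodule generated by $v$ is stable
under $D$, so it is $V$. Hence an $L$-submodule is proper exactly when it
omits $v$. By Zorn's lemma $W_0$ lies in a maximal proper $L$-submodule $W$,
and $V/W$ is an irreducible quotient of $V/W_0$. \QED

\section*{Section 3}

Let $V_1$ be any irreducible quotient of the $L$-module $V$ with finite
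dimensional weight spaces. Write $v\mapsto\overline v$ for the quotient map.

\paragraph*{(3.1) Lemma} {\it The space $Z$ acts on $V_1$ by scalars. For
every central operator $z$ there is a scalar $\chi(z)\neq0$ such that
$\overline{zv}=\chi(z)\overline v$ for all $v\in V$. In particular, a
homogeneous element of $Z$ which is non-zero on $V$ is non-zero on $V_1$.}

\paragraph*{Proof} The image of $Z$ in $L$ is central. So each $z\in Z$
preserves the weight spaces of $V_1$ and has an eigenvalue $\chi(z)$. The
eigenspace is a submodule, hence all of $V_1$. If $z$ is bijective on $V$,
then it is surjective on $V_1$, so $\chi(z)\ne0$. Replacing $v$ by $z^{-1}v$
then gives $\overline{z^{-1}v}=\chi(z)^{-1}\overline v$. The assertion for all
central operators follows by taking products. \QED

\paragraph*{(3.2)} The loop module is the space $V_1\otimes A_{n-1}$ with the
following action of $J\oplus D$. For $w\in V_1$ and $y\in J$ of degree
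$m\in\Z^{n-1}$,
$$
\begin{array}{lll}
y(w\otimes t^r)&=&yw\otimes t^{r+m},\\
d_n(w\otimes t^r)&=&d_nw\otimes t^r,\\
d_i(w\otimes t^r)&=&(\alpha_i+r_i)\,w\otimes t^r\qquad(i<n).
\end{array}
$$
For $s\in\Z^{n-1}$, the grade shift $V[s]$ is the $L$-module $V$ on which
$d_i$ is made to act as $d_i+s_i$ for $i<n$. It is a $J\oplus D$-module with
the same submodules as $V$, so it is irreducible.

\paragraph*{(3.3) Theorem} {\it There is a subset $T$ of $\Z^{n-1}$, with
$0\in T$ and $|T|\le[\Z^{n-1}:\Gamma]$, such that
$$V_1\otimes A_{n-1}\cong\bigoplus_{s\in T}V[s]$$
as $J\oplus D$-modules. Thus the loop module is completely reducible, $V$ is
one of its components, and every component is a grade shift of $V$.}

\paragraph*{Proof} For $s\in\Z^{n-1}$ define a linear map
$$\varphi_s:V[s]\to V_1\otimes A_{n-1},\qquad
\varphi_s(v)=\overline v\otimes t^{r+s}\quad(v\in V^r).$$
By the formulas in (3.2) it is a homomorphism. It is non-zero because
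$V_1\neq0$, so its image $U_s$ is isomorphic to $V[s]$.

The vectors $\overline v\otimes t^m=\varphi_{m-r}(v)$, with $v\in V^r$ and
$r,m\in\Z^{n-1}$, span the loop module. So it is the sum of the $U_s$. If $z$
is a central operator of degree $\gamma$, then
$\varphi_s(zv)=\chi(z)\varphi_{s+\gamma}(v)$ by Lemma (3.1). Hence $U_s$
depends only on $s$ modulo $\Gamma$.

List representatives $s$ of $\Z^{n-1}/\Gamma$, beginning with $0$, and discard
those for which $U_s$ lies in the sum of its predecessors. Each remaining
$U_s$ is irreducible, so it meets that sum trivially. The remaining
representatives form the required set $T$. \QED

\paragraph*{(3.4) Remark} This completes the proof of statements (1)--(3) of
the Introduction. Sections 2 and 3 make little use of the origin of the $z_i$.
The proof of Theorem (2.2) applies to any commuting invertible
$L$-endomorphisms of degrees $k_ie_i$, whether or not they come from $Z$. In
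Theorem (3.3), central operators serve only to bound the number of components.

\begin{center}
{\bf REFERENCES}
\end{center}

\noindent Statements in [E2] and [E3] are numbered as in the arXiv preprints.

\begin{enumerate}
\item[{[ABFP]}] Allison, B., Berman, S., Faulkner, J. and Pianzola, A.
Realization of graded-simple algebras as loop algebras, arXiv:math/0511723.
\item[{[BBFK]}] Bekkert, V., Benkart, G., Futorny, V. and Kashuba, I. New
irreducible modules for Heisenberg and affine Lie algebras, Journal of
Algebra, 373 (2013), 284--298, arXiv:1107.0893.
\item[{[BL]}] Billig, Y. and Lau, M. Thin coverings of modules, Journal of
Algebra, 316 (2007), 147--173, arXiv:math/0605680.
\item[{[CB]}] Chakraborty, P. and Batra, P. Classification of irreducible
integrable representations of loop toroidal Lie algebras, arXiv:2007.06415.
\item[{[E1]}] Eswara Rao, S. Classification of loop modules with finite
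dimensional weight spaces, Math. Ann., 305 (1996), 651--663.
\item[{[E2]}] Eswara Rao, S. Classification of irreducible integrable modules
for toroidal Lie-algebras with finite dimensional weight spaces,
arXiv:math/0209060.
\item[{[E3]}] Eswara Rao, S. Irreducible representations for toroidal
Lie-algebras, arXiv:math/0212137 (December 2002).
\item[{[EK]}] Elduque, A. and Kochetov, M. Graded simple modules and loop
modules, arXiv:1601.03008.
\item[{[F]}] Futorny, V. Representations of affine Lie algebras, Queen's
Papers in Pure and Applied Mathematics (1997).
\end{enumerate}

\end{document}
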